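\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\SINR}{\mathrm{SINR}}

\begin{document}

\title{A Short Proof of the Rank Theorem for Secrecy Wireless Information and Power Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In simultaneous wireless information and power transfer (SWIPT), the energy receivers (ERs) may overhear the message meant for the information receiver (IR). Liu, Zhang and Chua solved the resulting secrecy beamforming problem by semidefinite relaxation (SDR). Their main theorem bounds the rank of every optimal energy covariance, describes every optimal information covariance, and reduces the latter to rank one. This paper derives all three parts from a single two-line matrix splitting. Applied to the energy signal, the splitting isolates power that no ER receives, which would be better spent on the IR. Applied to the information signal, it isolates power that the IR does not receive, which may be sent as artificial noise; this recovers a known rank-one construction. The ranks of the dual matrices are never analyzed, and duality enters only to interpret a dual matrix that appears in the statement. One orthogonality clause of the published statement is shown to be false by a two-antenna example, and it is proved in corrected form.
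\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{radio} signal can carry a message to one terminal while it powers others, a mode of operation known as simultaneous wireless information and power transfer (SWIPT) \cite{ZH}. The energy receivers (ERs) are usually much nearer to the transmitter than the information receiver (IR), and so they are well placed to eavesdrop. Liu, Zhang and Chua \cite{LZC} countered this by letting the energy beams double as artificial noise (AN) \cite{GN}. For $M$ transmit antennas, one IR and $K$ ERs, they found the optimal beams by semidefinite relaxation (SDR) and a search over one scalar.

Their method rests on \cite[Proposition 4.1]{LZC}, which makes three assertions about every optimal solution of the SDR. First, the energy covariance has rank at most $\min(K,M)$. Second, the information covariance is a rank-one matrix plus a matrix supported on the null space of a certain dual matrix. Third, the latter summand can be moved into the energy covariance at no cost. The proof in \cite[Appendices A and B]{LZC} works in the dual. It shows by a case analysis that the multiplier of the power constraint is positive, estimates the ranks of two dual matrices, and determines the dimension of a null space by a further case analysis.

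This paper replaces those steps by one observation: a transmit covariance splits into a part of rank at most $m$ and a part that $m$ given single-antenna receivers do not hear. We use it with $m=K$ for the ERs and with $m=1$ for the IR. The whole proof consists of Lemma \ref{lem:split}, the complementary slackness identity (\ref{eq:key}), and the three paragraphs of Appendix \ref{app:main}. The hypotheses are those of \cite{LZC}, and so are the conclusions, with one necessary correction. In \cite{LZC} the rank-one direction is said to be \emph{orthogonal to} the null space. We show that this can fail for every optimal solution, and we prove that the direction lies \emph{outside} the null space.

Earlier work on such relaxations follows two lines. The first relies on the Karush-Kuhn-Tucker conditions. Li and Ma \cite{LM} applied them to an auxiliary power minimization in a model without energy harvesting, and null-space arguments like that of \cite{LZC} appear in \cite{LNS}, \cite{KWZZ}. The second line extracts from an optimal covariance $\mv{S}$ the beam $\mv{S}\mv{h}/\sqrt{\mv{h}^H\mv{S}\mv{h}}$, where $\mv{h}$ is the channel of the IR. This was done for joint radar and communication by X.~Liu \emph{et al.} \cite[Theorem 1]{LHS}, with eavesdroppers by Ren, Qiu and Xu \cite[Proposition 1]{RQX}, and for secure SWIPT in \cite[Theorem 1]{LWZ}. It is the shortest argument we know for the existence of a rank-one solution, and it is the work closest to ours. Our case $m=1$ produces the same beam, and we claim no novelty for that step. These results, however, do not contain the first two assertions. Neither does general rank reduction \cite{HP}, which concerns some optimal solution rather than all of them. The shortest route to the full theorem known to us therefore still passed through the dual analysis of \cite{LZC}. The contribution here is to remove that analysis.

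Sections \ref{sec:model} and \ref{sec:problem} recall the model and the two design problems. Section \ref{sec:P1} contains the main theorem, and Section \ref{sec:P2} treats the second problem. Section \ref{sec:example} gives the counterexample, and Section \ref{sec:conclusion} sums up.

{\it Notation}: Vectors and matrices are set in bold type. We write $(\cdot)^H$ for the conjugate transpose, $\ker$ for the null space, and $\mv{X}^{1/2}$ for the positive semidefinite square root of $\mv{X}\succeq\mv{0}$. We use freely that $\mv{0}\preceq\mv{Y}\preceq\mv{X}$ implies $\range(\mv{Y})\subseteq\range(\mv{X})$.

\section{System Model}\label{sec:model}

A transmitter with $M>1$ antennas serves one IR and $K\geq1$ ERs, each having a single antenna. Their channels are $\mv{h},\mv{g}_1,\ldots,\mv{g}_K\in\mathbb{C}^M$, and their noise powers $\sigma_0^2,\ldots,\sigma_K^2$ are positive. Put $\mv{H}=\mv{h}\mv{h}^H$ and $\mv{G}_k=\mv{g}_k\mv{g}_k^H$. As in \cite{LZC}, any $\min(M,K+1)$ of the channels are linearly independent. Hence, when $K<M$, there is a zero-forcing direction $\mv{u}$ with
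\begin{equation}\label{eq:u}
\|\mv{u}\|=1,\qquad \mv{h}^H\mv{u}\neq0,\qquad \mv{g}_k^H\mv{u}=0,\ \forall k.
\end{equation}

The transmitter sends independent Gaussian symbols of unit variance along an information beam $\mv{v}_0$ and energy beams $\mv{w}_1,\ldots,\mv{w}_d$. Let $\mv{S}=\mv{v}_0\mv{v}_0^H$ and $\mv{Q}=\sum_i\mv{w}_i\mv{w}_i^H$. The signal-to-interference-plus-noise ratios (SINRs) at the IR and at ER $k$ are
\begin{equation*}
\SINR_0=\frac{\Tr(\mv{H}\mv{S})}{\Tr(\mv{H}\mv{Q})+\sigma_0^2},\quad
\SINR_k=\frac{\Tr(\mv{G}_k\mv{S})}{\Tr(\mv{G}_k\mv{Q})+\sigma_k^2}.
\end{equation*}
With harvesting efficiency $0<\zeta\leq1$, the secrecy rate and the harvested energies are
\begin{equation*}
r_0=\min_{1\leq k\leq K}\log_2\frac{1+\SINR_0}{1+\SINR_k},\quad
E_k=\zeta\Tr(\mv{G}_k(\mv{S}+\mv{Q})).
\end{equation*}
We use these formulas for all $\mv{S},\mv{Q}\succeq\mv{0}$. Such a pair comes from beams exactly when $\rank(\mv{S})\leq1$, and then $d=\rank(\mv{Q})$ energy beams suffice.

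\section{Problem Formulation}\label{sec:problem}

The two problems of \cite{LZC} range over $\mv{S},\mv{Q}\succeq\mv{0}$ with $\rank(\mv{S})\leq1$, under a power budget $\bar P$. Given energy targets $\bar E_k$, the first is
\begin{align*}
\text{(P1)}:~\mathtt{Maximize}&~~r_0\\
\mathtt{Subject\ to}&~~E_k\geq\bar E_k,\ \forall k,\quad \Tr(\mv{S}+\mv{Q})\leq\bar P.
\end{align*}
Given weights $\mu_k\geq0$ and a rate target $\bar r_0$, the second is
\begin{align*}
\text{(P2)}:~\mathtt{Maximize}&~~\textstyle\sum_k\mu_kE_k\\
\mathtt{Subject\ to}&~~r_0\geq\bar r_0,\quad \Tr(\mv{S}+\mv{Q})\leq\bar P.
\end{align*}
The SDR of a problem is obtained by deleting its rank constraint.

\section{Optimal Solution to Problem (P1)}\label{sec:P1}

We first recall the reduction used in \cite{LZC}. For $\gamma_e>0$, problem (P1.1) maximizes $\SINR_0$ under the constraints of (P1) and $\SINR_k\leq\gamma_e$, $1\leq k\leq K$. If its value is $g_1(\gamma_e)$, the value of (P1) is the supremum of $\log_2\frac{1+g_1(\gamma_e)}{1+\gamma_e}$ over $\gamma_e>0$. Multiplying both covariances by $t=1/(\Tr(\mv{H}\mv{Q})+\sigma_0^2)$, as in \cite{CC}, turns the SDR of (P1.1) into the following semidefinite program, named (P1.1-SDR-Eqv):
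\begin{align}
\mathop{\mathtt{Maximize}}_{\mv{S},\mv{Q}\succeq\mv{0},\ t>0}&~~\Tr(\mv{H}\mv{S})\nonumber\\
\mathtt{Subject\ to}&~~\Tr(\mv{H}\mv{Q})+t\sigma_0^2=1,\label{eq:c1}\\
&~~\Tr(\mv{G}_k\mv{S})\leq\gamma_e(\Tr(\mv{G}_k\mv{Q})+t\sigma_k^2),\ \forall k,\label{eq:c2}\\
&~~\zeta\Tr(\mv{G}_k(\mv{S}+\mv{Q}))\geq t\bar E_k,\ \forall k,\label{eq:c3}\\
&~~\Tr(\mv{S}+\mv{Q})\leq t\bar P.\label{eq:c4}
\end{align}
Division by $t$ reverses the substitution and preserves ranks.

Our only tool is the next lemma. It is classical: $\mv{X}_0$ is a generalized Schur complement, or shorted operator \cite{AT}.

\begin{lemma}\label{lem:split}
Let $\mv{X}\succeq\mv{0}$ and $\mv{f}_1,\ldots,\mv{f}_m\in\mathbb{C}^M$. Then $\mv{X}=\mv{X}_1+\mv{X}_0$, where $\mv{X}_1,\mv{X}_0\succeq\mv{0}$, $\rank(\mv{X}_1)\leq m$, and $\mv{X}_0\mv{f}_j=\mv{0}$ for all $j$.
\end{lemma}

\begin{IEEEproof}
Let $\mv{P}$ be the orthogonal projector onto the span of the vectors $\mv{X}^{1/2}\mv{f}_j$. Take $\mv{X}_1=\mv{X}^{1/2}\mv{P}\mv{X}^{1/2}$ and $\mv{X}_0=\mv{X}^{1/2}(\mv{I}-\mv{P})\mv{X}^{1/2}$.
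\end{IEEEproof}

The theorem mentions a dual matrix, which we now define. As in \cite{LZC}, we work under Slater's condition: some feasible point has $\mv{S},\mv{Q}\succ\mv{0}$ and satisfies (\ref{eq:c2})--(\ref{eq:c4}) strictly. In particular, the optimal value is positive. With multipliers $\lambda\in\mathbb{R}$ and $\beta_k,\alpha_k,\theta\geq0$ for (\ref{eq:c1})--(\ref{eq:c4}), the Lagrangian is $\Tr(\mv{A}\mv{S})+\Tr(\mv{B}\mv{Q})+\xi t+\lambda$, where
\begin{align*}
\mv{A}&=\mv{H}+\textstyle\sum_k(\zeta\alpha_k-\beta_k)\mv{G}_k-\theta\mv{I},\\
\mv{B}&=-\lambda\mv{H}+\textstyle\sum_k(\zeta\alpha_k+\gamma_e\beta_k)\mv{G}_k-\theta\mv{I},\\
\xi&=-\lambda\sigma_0^2+\textstyle\sum_k(\gamma_e\beta_k\sigma_k^2-\alpha_k\bar E_k)+\theta\bar P.
\end{align*}
By strong duality and complementary slackness \cite[Sec.~5.9]{BV}, optimal multipliers exist, and any choice of them has these properties: $\lambda$ equals the optimal value, $\mv{A},\mv{B}\preceq\mv{0}$, and $\mv{A}\mv{S}^\ast=\mv{0}$ for every optimal $\mv{S}^\ast$. Fix such a choice and set
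\begin{equation*}
\mv{D}=\mv{A}-(1+\lambda)\mv{H},\qquad l=\rank(\mv{D}).
\end{equation*}
This is the matrix $\mv{D}_1^\ast$ of \cite{LZC}. Since $\mv{A}\mv{S}^\ast=\mv{0}$,
\begin{equation}\label{eq:key}
\mv{D}\mv{x}=-(1+\lambda)(\mv{h}^H\mv{x})\mv{h},\qquad\forall\mv{x}\in\range(\mv{S}^\ast).
\end{equation}
As $\lambda>0$, a vector in the range of $\mv{S}^\ast$ lies in $\ker\mv{D}$ exactly when it is orthogonal to $\mv{h}$. We can now state the main theorem.

\begin{proposition}\label{prop:main}
Let $(\mv{S}^\ast,\mv{Q}^\ast,t^\ast)$ be any optimal solution of (P1.1-SDR-Eqv).
\begin{itemize}
\item[1.] $\rank(\mv{Q}^\ast)\leq\min(K,M)$.
\item[2.] There are an orthonormal basis $\mv{\pi}_1,\ldots,\mv{\pi}_{M-l}$ of $\ker\mv{D}$, a unit vector $\mv{\tau}\notin\ker\mv{D}$, and numbers $a_n\geq0$ and $b>0$ such that
\begin{equation}\label{eq:form}
\mv{S}^\ast=b\mv{\tau}\mv{\tau}^H+\mv{R},\qquad
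\mv{R}=\sum_{n=1}^{M-l}a_n\mv{\pi}_n\mv{\pi}_n^H.
\end{equation}
\item[3.] For every such representation, $(b\mv{\tau}\mv{\tau}^H,\mv{Q}^\ast+\mv{R},t^\ast)$ is an optimal solution whose information covariance has rank one.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

Part 3 shows that the SDR of (P1.1) is tight. Part 1 applies to the reconstructed solution as well, so one information beam and at most $\min(K,M)$ energy beams are optimal.

\begin{remark}\label{rem:orth}
Proposition \ref{prop:main} differs from \cite[Proposition 4.1]{LZC} in having $\mv{\tau}\notin\ker\mv{D}$ in place of $\mv{\tau}\perp\ker\mv{D}$. There is no freedom in the choice of the rank-one term. In any representation (\ref{eq:form}), identity (\ref{eq:key}) gives $\mv{R}\mv{h}=\mv{0}$, so $\mv{S}^\ast\mv{h}=b(\mv{\tau}^H\mv{h})\mv{\tau}$ and
\begin{equation}\label{eq:beam}
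b\mv{\tau}\mv{\tau}^H=\frac{\mv{S}^\ast\mv{h}\mv{h}^H\mv{S}^\ast}{\mv{h}^H\mv{S}^\ast\mv{h}}.
\end{equation}
This is the matrix used in \cite{LHS}, \cite{RQX}. Thus, whenever the orthogonal representation of \cite{LZC} exists, it coincides with ours. Section \ref{sec:example} shows that it need not exist. What is always true, by (\ref{eq:form}), is that $\range(\mv{S}^\ast)$ lies in the span of $\ker\mv{D}$ and one vector orthogonal to $\ker\mv{D}$. The argument in \cite{LZC} reaches this inclusion correctly, but then omits the cross terms between the two subspaces.
\end{remark}

The conditions of \cite[Proposition 4.2 and its corollaries]{LZC}, under which no reconstruction is needed, are unaffected by the correction. Let $\bar\Psi=\{k:\beta_k>0\}$.

\begin{proposition}\label{prop:unique}
Every optimal $\mv{S}^\ast$ has rank one if $\mv{x}=\mv{0}$ is the only solution of
\begin{equation}\label{eq:system}
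\begin{cases}
\mv{h}^H\mv{x}=0,\qquad \mv{g}_k^H\mv{x}=0,\ \forall k\in\bar\Psi,\\
\sum_{k\notin\bar\Psi}\zeta\alpha_k|\mv{g}_k^H\mv{x}|^2=\theta\|\mv{x}\|^2.
\end{cases}
\end{equation}
This is the case whenever $|\bar\Psi|\geq\min(M-1,K)$.
\end{proposition}

\begin{IEEEproof}
See Appendix \ref{app:unique}.
\end{IEEEproof}

\section{Optimal Solution to Problem (P2)}\label{sec:P2}

The constraint $r_0\geq\bar r_0$ holds exactly when, for some $\gamma_0\geq0$, we have $\SINR_0\geq\gamma_0$ and $\SINR_k\leq2^{-\bar r_0}(1+\gamma_0)-1$ for $1\leq k\leq K$. Fixing $\gamma_0$ gives a problem (P2.1) whose SDR is a semidefinite program. In \cite{LZC}, its tightness is deduced through an auxiliary optimization problem. Lemma \ref{lem:split} gives it directly.

\begin{proposition}\label{prop:dom}
For arbitrary channels, any pair $\mv{S},\mv{Q}\succeq\mv{0}$ can be replaced by a pair of ranks at most $1$ and $\min(K,M)$, respectively, so that every $E_k$ is unchanged, $\SINR_0$ does not decrease, and neither the power nor the SINR of any ER increases.
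\end{proposition}

\begin{IEEEproof}
Split $\mv{S}=\mv{S}_1+\mv{S}_0$ with respect to $\mv{h}$, and pass to $(\mv{S}_1,\mv{Q}+\mv{S}_0)$. This preserves the total covariance and $\SINR_0$, while each ER receives no more signal and no less AN. Then split $\mv{Q}+\mv{S}_0=\mv{Q}_1+\mv{Q}_0$ with respect to $\mv{g}_1,\ldots,\mv{g}_K$, and discard $\mv{Q}_0$. The ERs are unaffected, and neither the power nor the interference at the IR increases. The pair $(\mv{S}_1,\mv{Q}_1)$ is as required.
\end{IEEEproof}

The replacement preserves feasibility and does not lower the objective in the SDR of any of (P1), (P1.1), (P2) and (P2.1). All four relaxations are therefore tight whenever they are feasible, even without Slater's condition.

\section{Numerical Example}\label{sec:example}

The following exact example shows that $\mv{\tau}\perp\ker\mv{D}$ cannot be required in Proposition \ref{prop:main}. Let $M=K=2$ and
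\begin{equation*}
\mv{h}=(1,0)^T,\qquad\mv{g}_1=(1,2)^T,\qquad\mv{g}_2=(1,-2)^T.
\end{equation*}
These channels are pairwise independent, and the ERs have the stronger ones, as \cite{LZC} assumes. Take $\zeta=1$, $\bar P=2$, $\bar E_1=7$, $\bar E_2=3$, $\gamma_e=7$, $\sigma_0^2=1/15$ and $\sigma_1^2=\sigma_2^2=1$. We describe the covariances before they are scaled by $t$. Slater's condition holds at $\mv{S}=0.01\mv{I}$, $\mv{Q}=\operatorname{diag}(0.01,1.8)$.

In terms of $\mv{W}=\mv{S}+\mv{Q}$, the power and energy constraints read
\begin{align*}
W_{11}+W_{22}&\leq2,\\
W_{11}+4W_{22}+4\operatorname{Re}W_{12}&\geq7,\\
W_{11}+4W_{22}-4\operatorname{Re}W_{12}&\geq3.
\end{align*}
The last two give $W_{11}+4W_{22}\geq5$. With the first, this yields $W_{11}\leq1$, and $W_{11}=1$ forces $W_{22}=1$ and $\operatorname{Re}W_{12}=1/2$. Hence $\SINR_0\leq15$. The bound is attained by the feasible pair
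\begin{equation*}
\mv{S}^\circ=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad\mv{Q}^\circ=\mv{0}.
\end{equation*}
Every optimal pair therefore has $W_{11}=1$ and $Q_{11}=0$. Since $\mv{Q}\succeq\mv{0}$, it also has $Q_{12}=0$, and so $\operatorname{Re}S_{12}=1/2$.

Because $\mv{S}^\circ$ is nonsingular and $\mv{A}\mv{S}^\circ=\mv{0}$, every optimal choice of multipliers has $\mv{A}=\mv{0}$. Then $\mv{D}=-16\mv{H}$, whose null space is spanned by $(0,1)^T$. A representation (\ref{eq:form}) with $\mv{\tau}\perp\ker\mv{D}$ would make $\mv{S}$ diagonal, contrary to $\operatorname{Re}S_{12}=1/2$. So the orthogonality clause fails for every primal and every dual optimal solution.

The corrected statement works as claimed. Formula (\ref{eq:beam}) splits $\mv{S}^\circ$ into the information beam $(1,1/2)^T$ and the energy beam $(0,\sqrt3/2)^T$. They deliver the energies $7$ and $3$, with $\SINR_0=15$, $\SINR_1=1$ and $\SINR_2=0$.

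\section{Conclusion}\label{sec:conclusion}

The rank theorem for secrecy SWIPT follows from splitting each covariance according to what its intended receivers can hear. The IR hears only a rank-one part of the information signal, and the rest can serve as AN. The ERs hear only a part of rank at most $K$ of the energy signal, and the rest vanishes at an optimum. One orthogonality clause of \cite{LZC} has to be corrected, but its conclusions on tightness and on the number of beams stand.

\appendices

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

\emph{Part 1.} We may assume $K<M$. Apply Lemma \ref{lem:split} to $\mv{Q}^\ast$ and $\mv{g}_1,\ldots,\mv{g}_K$, obtaining $\mv{Q}^\ast=\mv{Q}_1+\mv{Q}_0$. Suppose that $p=\Tr(\mv{Q}_0)>0$. With $\mv{u}$ from (\ref{eq:u}), consider
\begin{equation*}
(\mv{S}^\ast+p\mv{u}\mv{u}^H,\ \mv{Q}_1,\ t^\ast).
\end{equation*}
Both sides of (\ref{eq:c2})--(\ref{eq:c4}) are unchanged, the objective has grown by $p|\mv{h}^H\mv{u}|^2>0$, and the left side of (\ref{eq:c1}) is some $c\in(0,1]$. Dividing the triple by $c$ gives a feasible point better than the optimum, which is impossible. Hence $\mv{Q}^\ast=\mv{Q}_1$ has rank at most $K$.

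\emph{Part 2.} Apply Lemma \ref{lem:split} to $\mv{S}^\ast$ and $\mv{h}$, obtaining $\mv{S}^\ast=\mv{v}\mv{v}^H+\mv{R}$ with $\mv{R}\succeq\mv{0}$ and $\mv{R}\mv{h}=\mv{0}$. Then $|\mv{h}^H\mv{v}|^2=\Tr(\mv{H}\mv{S}^\ast)>0$. By (\ref{eq:key}), $\mv{v}\notin\ker\mv{D}$ and $\range(\mv{R})\subseteq\ker\mv{D}$. Take $b=\|\mv{v}\|^2$, $\mv{\tau}=\mv{v}/\|\mv{v}\|$, and an orthonormal basis of $\ker\mv{D}$ consisting of eigenvectors of $\mv{R}$.

\emph{Part 3.} In any representation (\ref{eq:form}), the range of $\mv{R}$ lies in both $\range(\mv{S}^\ast)$ and $\ker\mv{D}$, so $\mv{R}\mv{h}=\mv{0}$ by (\ref{eq:key}). Moving $\mv{R}$ from $\mv{S}^\ast$ to $\mv{Q}^\ast$ therefore preserves the objective and (\ref{eq:c1}). It preserves $\mv{S}^\ast+\mv{Q}^\ast$, and hence (\ref{eq:c3}) and (\ref{eq:c4}). In (\ref{eq:c2}) it can only lower the left side and raise the right side. The new triple is thus optimal. \hfill$\blacksquare$

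\section{Proof of Proposition \ref{prop:unique}}\label{app:unique}

If $\rank(\mv{S}^\ast)\neq1$, then some $a_n$ in (\ref{eq:form}) is positive. The vector $\mv{x}=\mv{\pi}_n$ satisfies $\mv{D}\mv{x}=\mv{0}$, and $\mv{h}^H\mv{x}=0$ by (\ref{eq:key}). Since $\mv{B}=\mv{D}+(1+\gamma_e)\sum_k\beta_k\mv{G}_k$,
\begin{equation*}
0\geq\mv{x}^H\mv{B}\mv{x}=(1+\gamma_e)\textstyle\sum_k\beta_k|\mv{g}_k^H\mv{x}|^2.
\end{equation*}
Thus $\mv{g}_k^H\mv{x}=0$ for $k\in\bar\Psi$, and $\mv{x}^H\mv{D}\mv{x}=0$ reduces to the last equation of (\ref{eq:system}). So (\ref{eq:system}) has a nonzero solution, which proves the first claim.

For the second claim, let $\mv{x}$ solve (\ref{eq:system}). If $|\bar\Psi|\geq M-1$, then $\mv{x}$ is orthogonal to $M$ independent channels and vanishes. Otherwise $|\bar\Psi|=K<M-1$, and (\ref{eq:system}) gives $\theta\|\mv{x}\|^2=0$. Here $\theta>0$, because $0\geq\mv{u}^H\mv{A}\mv{u}=|\mv{h}^H\mv{u}|^2-\theta$ by (\ref{eq:u}). Again $\mv{x}=\mv{0}$. \hfill$\blacksquare$

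\end{document}
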